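\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Int}{\mathrm{int}}

\begin{document}

\title{Planar surfaces from thin position for graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li proved that a trivalent graph in thin position in $S^3$ is in bridge position unless its exterior contains an essential almost meridional planar surface. We give a short, self-contained proof of this theorem. No edge slides are used, so the graph need only be thin within its isotopy class.
\end{abstract}
\maketitle

Gabai \cite{Ga} introduced thin position in his proof of property R, and Scharlemann and Thompson \cite{ST1} carried the idea over to graphs in $S^3$, see also \cite{GST} and \cite[section 5]{S}. Thompson \cite{Th} showed that a knot in thin position but not in bridge position has an essential meridional planar surface in its exterior, and Wu \cite{Wu} found such a surface among the level spheres. Li \cite{Li} extended Thompson's theorem to trivalent graphs. Taylor and Tomova \cite{TT} later obtained a related result for a different kind of thin position.

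Li's proof starts from a thin sphere with no upper or lower triple. This sphere comes from the proof of \cite[Lemma 5.10]{S}, which uses broken edge slides and a second measure of complexity. He then examines three surfaces built from the sphere. In this note we prove the theorem without that machinery, using only Alexander's theorem and the loop theorem. The plan is the one Thompson used for knots: compress a thin sphere and, if the result is $\partial$-parallel, use the parallelism to thin the graph. The same plan was followed for genus two Heegaard spines in \cite[Theorem 3.1]{ST2}. Two observations make it work for all graphs. First, if the desired surface does not exist, an induction shows that the compressed sphere cuts off an unknotted tree. Second, this whole tree can be flattened onto the thin sphere in one move, which lowers the width.

\begin{definition}
Let $\Gamma$ be a graph in $S^3$, let $V$ be a closed regular neighborhood of $\Gamma$, and let $M=S^3-\Int(V)$ be the \emph{exterior} of $\Gamma$. Surfaces in $M$ are compact, connected, orientable and properly embedded. A \emph{meridian} is the boundary of a compressing disk for $\partial V$ in $V$. A planar surface in $M$ is \emph{almost meridional} if at most one of its boundary circles is not a meridian. A disk is \emph{essential} if it compresses $\partial M$, and any other surface is \emph{essential} if it is incompressible and $\partial$-incompressible. As usual, a sphere counts as incompressible if it bounds no ball in $M$; such spheres occur only if $\Gamma$ is disconnected. A surface $F$ is \emph{$\partial$-parallel} if it cuts off from $M$ a product $F\times[0,1]$ in which $F=F\times\{1\}$ and the rest of the boundary lies in $\partial M$.
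\end{definition}

\begin{theorem}[Li {\cite[Theorem 2]{Li}}]\label{Tmain}
Suppose a trivalent graph $\Gamma\subset S^3$ is in thin position. Then either
\begin{enumerate}
\item $\Gamma$ is in bridge position, or
\item the exterior of $\Gamma$ contains an essential almost meridional planar surface.
\end{enumerate}
\end{theorem}

Here thin position means that the width is minimal under isotopy. The argument in \cite{Li} also changes $\Gamma$ by edge slides, so there the width is in effect minimized over slides as well. A graph that is thin in that sense is thin in ours, and slides do not change the exterior, so Theorem~\ref{Tmain} covers both readings.

Li deduces from this theorem that every graph exterior contains a planar surface of one of three types \cite[Theorem 3]{Li}. We do not repeat that deduction, but our proof shows that his third alternative implies his second.

\begin{corollary}\label{Cnonsep}
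If the exterior of a trivalent graph contains a nonseparating incompressible almost meridional planar surface, then it contains an essential almost meridional planar surface.
\end{corollary}

\begin{notation}
We write $I=[0,1]$, and $|X|$ is the number of points in a finite set $X$. If a function of the height is constant just below and just above a point $c$, we denote these two values by $f_-(c)$ and $f_+(c)$, where $f$ is the function.
\end{notation}

We now recall the definition of width. Let $h$ be the standard height function on $S^3$, with both poles off $\Gamma$. We keep $\Gamma$ in \emph{normal form}: $h$ is a Morse function on each edge, every vertex has either two edges going up and one going down (a $Y$-vertex) or the reverse (a $\lambda$-vertex), and the critical points have distinct heights. The vertices are included among the critical points, $Y$-vertices as minima and $\lambda$-vertices as maxima. The graph is in \emph{bridge position} if all minima lie below all maxima. Otherwise there is a \emph{thin sphere}, that is, a level sphere missing the critical points such that the next critical point above it is a minimum and the next one below it is a maximum.

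Let $n(t)=|\Gamma\cap h^{-1}(t)|$. Give a critical point $c$ the weight $\epsilon(c)=1$ if it is a vertex and $\epsilon(c)=2$ if not, so that $\epsilon(c)=|n_+(c)-n_-(c)|$. The \emph{width} of $\Gamma$ is the following sum over its critical points, see \cite[Definition 5.3]{S}:
\begin{equation}\label{Ewidth}
w(\Gamma)=\sum_c\epsilon(c)\bigl(n_-(c)+n_+(c)\bigr)=\sum_c\bigl|n_+(c)^2-n_-(c)^2\bigr|.
\end{equation}
Thus $w(\Gamma)$ is the sum of the sizes of the jumps of $n^2$. For knots, this expression in squares goes back to McCrory, see \cite[Lemma 6.2]{SS}. Some papers count only the level below each critical point. The remark after the proof shows that this convention works equally well.

The following lemma adapts a standard argument about $\partial$-compressions of incompressible surfaces. The point is to stay among almost meridional surfaces. As in \cite{Li}, the exceptional boundary circle arises from an arc with both ends on one meridian. We use the following form of the loop theorem: a two-sided surface with boundary is incompressible if and only if it is $\pi_1$-injective.

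\begin{lemma}\label{Lparallel}
Suppose $M$ contains no essential almost meridional planar surface. Then every incompressible almost meridional planar surface $F$ in $M$ is $\partial$-parallel.
\end{lemma}

\begin{proof}
By hypothesis $M$ is irreducible and $\partial M$ is incompressible. So $F$ is not a sphere, and if $F$ is a disk then it is $\partial$-parallel. Suppose $F$ has $b\ge2$ boundary circles, and argue by induction on $b$.

Since $F$ is not essential, it has a $\partial$-compressing disk $D$. Choose $D$ so that the essential arc $\alpha=D\cap F$ joins two different circles of $\partial F$, if this is possible. Thicken $D$ to $N=D\times[-1,1]$ with $N\cap F=\alpha\times[-1,1]$, and let
\[
F'=(F-N)\cup(D\times\{\pm1\})
\]
be the result of the $\partial$-compression. Each component of $F'$ has one new boundary circle, and its other boundary circles are old circles of $\partial F$. If $\alpha$ joins different circles, then $F'$ is connected and we put $G=F'$. Otherwise $\alpha$ separates the planar surface $F$, and we let $G$ be one of the two components of $F'$ chosen so that all its old circles are meridians. In both cases $G$ has fewer than $b$ boundary circles. It deformation retracts to $G_0=G\cap F$, which is a component of $F$ cut along $\alpha$. Since $F$ is $\pi_1$-injective, so is $G$.

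The surface $G$ is almost meridional. This is clear unless one of its old circles is not a meridian. In that case $\alpha$ joins two different meridians, so the new circle is their band sum and bounds a disk in $V$. The new circle is also essential in $\partial V$, because $G$ is $\pi_1$-injective and not a disk, and hence it is a meridian. By induction, $G$ cuts off a product $W=G\times I$.

The set $(F\cup N)-G$ is connected, so it either lies in $W$ or misses $W$. Suppose it lies in $W$, so that $F\subset W$. Then $\pi_1(F)\to\pi_1(W)$ is injective because $F$ is incompressible, and surjective because $F$ contains $G_0$. Hence $\pi_1(F)\cong\pi_1(G)$, which is impossible for planar surfaces with different numbers of boundary circles. Therefore $(F\cup N)-G$ misses $W$, and in particular $F\cap W=G_0$.

If $\alpha$ separates $F$, then $G_0$ meets the circle containing $\partial\alpha$ and, as $\alpha$ is essential, contains another circle of $\partial F$. Join these two circles by an arc $\alpha'\subset G_0$. Then $\alpha'\times I\subset W$ is a $\partial$-compressing disk for $F$, contrary to the choice of $D$. So $G=F'$, and $F$ cuts off $W\cup N$. We may regard $W$ as $G_0\times I$, with the two ends of $N$ as the vertical squares over the two copies of $\alpha$, and $N$ as $(\alpha\times[-1,1])\times I$. Then $W\cup N=F\times I$, so $F$ is $\partial$-parallel.
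\end{proof}

A $\partial$-parallel surface separates $M$, so Corollary~\ref{Cnonsep} follows at once. We turn to the theorem.

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Suppose both conclusions fail, and let $P=h^{-1}(0)$ be a thin sphere. We will isotope $\Gamma$ to a graph of smaller width. Since $M$ is irreducible and $\Gamma$ has points on both sides of $P$, the sphere $P$ meets $\Gamma$. Take $V$ so small that $P\cap V$ consists of one disk for each point of $P\cap\Gamma$. These disks are bounded by meridians, as $\Gamma$ has no vertex of valence one.

Consider the embedded spheres $S=U\cup\Delta$, where $U\subset P$ is a disk that meets $\Gamma$ and $\Delta\subset\Int(M)$ is a disk with $\Delta\cap U=\partial\Delta=\partial U$. The sphere $P$ itself has this form. Choose $S$ so that $k=|U\cap\Gamma|$ is least. Then $F=S\cap M$ is incompressible. Indeed, the boundary of a compressing disk $\Delta'$ could be isotoped off $\Delta$. It would then bound a disk $U'\subset U$ with $0<|U'\cap\Gamma|<k$, and $U'\cup\Delta'$ would contradict the choice of $S$.

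By Lemma~\ref{Lparallel}, $F$ cuts off a product $W$. Let $B$ be the ball bounded by $S$ with $B\cap M=W$, and let $T=B\cap\Gamma$. The regular neighborhood $B\cap V$ of $T$ meets $\partial M$ in $W\cap\partial M$, a connected planar surface. Hence $T$ is a tree, and its leaves are the $k$ points of $U\cap\Gamma$. After turning $S^3$ upside down if necessary, we may assume that $B$ lies on the upper side of $P$ along $\Int(U)$. Other parts of $B$ and of $T$ may lie below $P$.

Next we move $T$ inside $B$, keeping its leaves fixed. Being a tree, $T$ can be pushed into the boundary of its regular neighborhood $B\cap V$. From there it can be pushed across $W$ into $S$, and then off the disk $\Delta$ into $\Int(U)$. Choose a root in the interior of an edge of the resulting tree, and lift the tree slightly above $P$ so that the height strictly decreases along every path from the root to a leaf. This gives a tree $T'$ whose only critical points are a maximum at the root and $\lambda$-vertices, all lower than the first critical point of $\Gamma$ above $P$. Let $R$ be the closure of $\Gamma-T$. Since $R$ misses $\Int(B)$, the graph $\Gamma'=R\cup T'$ is isotopic to $\Gamma$, and we may take it to be in normal form.

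It remains to compare the widths. Let $r(t)$ and $\tau(t)$ be the numbers of points of $R$ and of $T$ at height $t\ne0$, and write
\[
n^2=r^2+g,\qquad g=\tau(\tau+2r).
\]
At a critical point only one of $r$ and $\tau$ changes, so $r^2$ and $g$ never jump in opposite directions. Thus \eqref{Ewidth} becomes
\[
w(\Gamma)=\sum_c\bigl|r_+(c)^2-r_-(c)^2\bigr|+\sum_c\bigl|g_+(c)-g_-(c)\bigr|.
\]
(There is no critical point at height $0$, so changes at that height are not counted.) The same formula holds for $\Gamma'$, with $T'$ in place of $T$. The first sum depends only on $R$, so it is the same for both graphs.

Let $r_0$ be the value of $r$ just above $P$. For $\Gamma'$, the function $g$ vanishes below $P$, equals $k(k+2r_0)$ just above $P$, and then decreases monotonically to $0$. So the second sum for $\Gamma'$ is $k(k+2r_0)$. For $\Gamma$, we have $\tau\ge k$ just above $P$, so $g\ge k(k+2r_0)$ there, and $g$ is eventually $0$. So the downward jumps of $g$ alone contribute at least $k(k+2r_0)$ to the second sum. Therefore
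\begin{equation}\label{Edrop}
w(\Gamma)-w(\Gamma')\ \ge\ \text{the sum of the upward jumps of $g$ for $\Gamma$}.
\end{equation}
Since $P$ is thin, the first critical point of $\Gamma$ above $P$ is a minimum. Just below this point $\tau>0$, so $g$ jumps upward there. Hence $w(\Gamma')<w(\Gamma)$, contradicting that $\Gamma$ is in thin position.
\end{proof}

\begin{remark}
In \cite{GST, ST2} the width is taken to be $w_-=\sum_c\epsilon(c)n_-(c)$. Turning $S^3$ upside down exchanges $w_-$ with $w_+=\sum_c\epsilon(c)n_+(c)$, so we check that the move above lowers both. Let $d$ be the number of $Y$-vertices minus the number of $\lambda$-vertices. The jumps of $n$ add up to zero, and this gives $2w_\pm=w\mp d$. If $T$ has $j$ vertices of type $Y$, the move changes $d$ by $2j$. At each of these vertices $g$ jumps upward by at least $3$, so by \eqref{Edrop} the move lowers $w$ by at least $\max(1,3j)>2j$. Hence $w_+$ and $w_-$ both decrease, and Theorem~\ref{Tmain} holds for this width too.
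\end{remark}

\begin{thebibliography}{99}

\bibitem{Ga} D. Gabai, \emph{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem{GST} H. Goda, M. Scharlemann and A. Thompson, \emph{Levelling an unknotting tunnel}, Geom. Topol. \textbf{4} (2000), 243--275.

\bibitem{Li} T. Li, \emph{Thin position and planar surfaces for graphs in the 3-sphere}, arXiv:0807.2865.

\bibitem{S} M. Scharlemann, \emph{Thin position in the theory of classical knots}, Handbook of Knot Theory, Elsevier, 2005; arXiv:math/0308155.

\bibitem{SS} M. Scharlemann and J. Schultens, \emph{3-manifolds with planar presentations and the width of satellite knots}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3781--3805.

\bibitem{ST1} M. Scharlemann and A. Thompson, \emph{Thin position and Heegaard splittings of the 3-sphere}, J. Differential Geom. \textbf{39} (1994), 343--357.

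\bibitem{ST2} M. Scharlemann and A. Thompson, \emph{Thinning genus two Heegaard spines in $S^3$}, J. Knot Theory Ramifications \textbf{12} (2003); arXiv:math/0111099.

\bibitem{TT} S. Taylor and M. Tomova, \emph{C-essential surfaces in (3-manifold, graph) pairs}, arXiv:0910.3251.

\bibitem{Th} A. Thompson, \emph{Thin position and bridge number for knots in the 3-sphere}, Topology \textbf{36} (1997), 505--507.

\bibitem{Wu} Y.-Q. Wu, \emph{Thin position and essential planar surfaces}, Proc. Amer. Math. Soc. \textbf{132} (2004), 3417--3421.

\end{thebibliography}

\end{document}
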